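\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Zhat}{\widehat{\mathbb Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Kbar}{\overline K}
\newcommand{\Gbar}{\overline G}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
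\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[The support problem for divisors]{The Support Problem for Divisors on Semiabelian Varieties\\ over Global Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semiabelian variety over a global function field, let $P$ be a rational point generating a Zariski dense subgroup, and let $D$ be a divisor whose components have finite stabilizers. We show that the sets of places at which the multiples $nP$ meet $D$ determine $(G,P,D)$ up to isogeny and translation of $D$. No multiplicities are needed, and $n$ may be restricted to any set of positive upper density. For abelian varieties and for tori we also classify all inclusions between such sets. This settles, for these fields, the generalization of Erd\H{o}s's support problem considered by Corvaja and Noguchi, including the support problem for linear recurrences. The proof uses the inseparability of multiplication by $p$, both to bound intersection multiplicities and to show that subvarieties of codimension two are met at few places.
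\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a global function field of characteristic $p$ and let $G$ be a semiabelian variety over $K$. We call a point $P\in G(K)$ \textbf{dense} if $\ZZ P$ is Zariski dense in $G$. Choose a finite non-empty set $S$ of places of $K$, large enough that $G$ spreads out to an extension $\cG$ of an abelian scheme by a torus over the ring $\OO_S$ of $S$-integers, and that $P\in\cG(\OO_S)$. For $x\in\cG(\OO_S)$ and a closed subset $Z\subseteq G$ with closure $\mathcal Z$ in $\cG$, the \textbf{support of $x$ along $Z$} is
\[
\Supp(x,Z):=\{v\notin S:\ x\bmod v\in\mathcal Z\}.
\]
The same definition makes sense over a number field. When $G=\Gm$ and $Z=\{1\}$, the support of $a^n$ consists of the primes outside $S$ dividing $a^n-1$, and Erd\H{o}s asked whether these sets determine a positive integer $a$.

The support problem for divisors asks the same question for an arbitrary hypersurface $D\subseteq G$: to what extent do the sets $\Supp(nP,D)$ determine $G$, $P$ and $D$? Corvaja and Noguchi \cite{CN} answered its analogue for entire curves. On the arithmetic side they treated tori, under a hypothesis on ideals rather than on supports, see \S\ref{previous}. Our purpose is to solve the problem over $K$.

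If $D$ is invariant under a subgroup, then its supports only see the quotient. We therefore say that a triple $(G,P,D)$ is \textbf{polarized} if $P$ is dense and $D$ is a hypersurface all of whose geometric irreducible components have finite stabilizer. Our main result is the following; it is proved in \S\ref{pfmain}. It makes no assumption of ordinarity, simplicity or isotriviality.

\begin{theorem}\label{main}
Let $(G_1,P_1,D_1)$ and $(G_2,P_2,D_2)$ be polarized triples over $K$, and let $\mathcal N$ be a set of positive integers of positive upper density. Assume one of the following.
\begin{enumerate}[(i)]
\item We have $\Supp(nP_1,D_1)=\Supp(nP_2,D_2)$ for all $n\in\mathcal N$.
\item We have $\Supp(nP_1,D_1)\subseteq\Supp(nP_2,D_2)$ for all $n\in\mathcal N$, and $G_2$ is a torus if $G_1$ is.
\end{enumerate}
Then there are integers $h>r\geq0$, a semiabelian variety $G$ over $K$, a point $P\in G(K)$ and isogenies $\rho_i\colon G\to G_i$ such that
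\begin{equation}\label{conclusion}
\rho_1(P)=hP_1,\qquad \rho_2(P)=hP_2,\qquad \rho_1^{-1}(D_1-rP_1)\subseteq\rho_2^{-1}(D_2-rP_2).
\end{equation}
In case (i) the inclusion is an equality. If $\mathcal N$ has density $1$, we may take $r=0$.

If moreover $D_2$ is geometrically irreducible with trivial stabilizer, then there are a power $q$ of $p$ and an isogeny $\varphi\colon G_1\to G_2^{(q)}$ with
\[
\varphi(hP_1)=\Fr_q(hP_2)\qquad\text{and}\qquad\varphi(D_1-rP_1)=\Fr_q(D_2-rP_2),
\]
where $\Fr_q\colon G_2\to G_2^{(q)}$ is the relative Frobenius.
\end{theorem}

Conversely, after enlarging $S$, the relations (\ref{conclusion}) give an inclusion of supports for every $n\equiv r\pmod h$. So the theorem is a classification.

We deduce Theorem \ref{main} from a quantitative statement about a single group, proved in \S\ref{pfquant}. For a set $\Sigma$ of places, write $\deg\Sigma:=\sum_{v\in\Sigma}\deg v$. Put $\kappa:=1$ if $G$ is a torus and $\kappa:=2$ otherwise, so that the height of $nP$ has order $n^\kappa$.

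\begin{theorem}\label{quant}
Let $P\in G(K)$ be dense, let $D\subseteq G$ be a hypersurface and let $E\subseteq G$ be closed. Suppose that some geometric irreducible component $Y$ of $D$ is not contained in $E$. If $G$ is not a torus, suppose also that $G_{\Kbar}/\Stab(Y)^\circ$ is not a torus. Then for every $\eta>0$ there is a $c>0$ such that
\[
\deg\bigl(\Supp(nP,D)\setminus\Supp(nP,E)\bigr)\geq c\,n^\kappa
\]
for all $n$ outside a set of upper density at most $\eta$.
\end{theorem}

The condition on the stabilizer is automatic for abelian varieties and empty for tori. The case of tori can be phrased in terms of linear recurrences. By a \textbf{power sum} we mean a sequence $u(n)=\sum_i a_i\alpha_i^n$ with coefficients $a_i\in K$ and roots $\alpha_i\in K^\times$. The next theorem is proved in \S\ref{recurrences}.

\begin{theorem}\label{rec}
Let $u$ and $w$ be non-zero power sums whose roots together generate a torsion-free group. Suppose that, for all $n$ in a set of positive upper density, every zero of $u(n)$ outside a fixed finite set of places is a zero of $w(n)$. Then $w^j=uu'$ for some $j\geq1$ and some power sum $u'$.
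\end{theorem}

\begin{remarks}\label{remarks}
Let $K=\FF_p(t)$ and $D_1=D_2=\{1\}\subseteq\Gm$ in (a) and (b).
\begin{enumerate}[(a)]
\item The Frobenius in Theorem \ref{main} is needed, as $P_1=t^p$ and $P_2=t$ show.
\item It is not enough for $\mathcal N$ to be infinite. The points $P_1=t$ and $P_2=t^2-t+1$ are multiplicatively independent, but their supports agree whenever $n$ is a power of $p$.
\item One case of a one-sided inclusion is not covered: that in which $G_1$ is a torus and $G_2$ is not. We expect that no inclusion exists there, but our error term $o(n^2)$ is then larger than our main term, which has order $n$.
\item We prove nothing over number fields, where the problem remains open.
\end{enumerate}
\end{remarks}

\subsection{Some previous results}\label{previous}

Corrales-Rodrig\'a\~nez and Schoof \cite{CRS} answered the question of Erd\H{o}s and its analogue for elliptic curves, and Larsen \cite{Lar} treated all abelian varieties over number fields. In these results $Z$ is the identity element. The hypothesis is then a statement about the orders of reductions, to which Kummer theory applies. No such translation is available for a general divisor.

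For entire curves, the support problem for divisors was solved by Yamanoi \cite{Yam} for abelian varieties and by Corvaja and Noguchi \cite{CN} for semiabelian varieties, the latter using \cite{NWY}. Two estimates drive those proofs: a divisor is met at many distinct points, and a subvariety of codimension two is met at few. We follow the same plan, and our deduction of Theorem \ref{main} from Theorem \ref{quant} is modelled on theirs. The arithmetic theorem of \cite{CN} concerns tori over number fields and rests on the work of Corvaja and Zannier \cite{CZ} on quotients of linear recurrences. It assumes that one ideal divides another, multiplicities included.

Over function fields of characteristic $0$, bounds for intersection multiplicities on abelian varieties go back to Buium \cite{Bui}. In characteristic $p$, both estimates above fail for infinitely many $n$. For $n=p^j$ the polynomial $t^n-1$ has a single root. For $n=p^j-1$ the polynomials $t^n-1$ and $(t+1)^n-1$ have $n-1$ common roots; see Silverman \cite{Sil} for much more general examples. Our task is to show that such $n$ are rare.

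\subsection{Notation}

For a place $v$ of $K$, we write $K_v$, $\OO_v$, $\FF_v$ and $\ord_v$ for the completion, its valuation ring, its residue field and its normalized valuation, and we put $\deg v:=[\FF_v:\FF_p]$. We set $k:=\overline{\FF}_p$. The letter $q$ is reserved for powers of $p$. A property holds for \emph{almost all} $n$ if it fails only on a set of positive integers of density $0$.

A \emph{hypersurface} is a non-empty closed subset of pure codimension one. Closed subsets carry their reduced structure. In particular, for a closed subset $Y\subseteq G_{\Kbar}$, the stabilizer $\Stab(Y)$ is a smooth subgroup of $G_{\Kbar}$; its identity component is $\Stab(Y)^\circ$.

\subsection{Overview}

In \S\ref{background} we collect facts about semiabelian varieties, densities and periodic points. The three estimates behind Theorem \ref{quant} occupy the next three sections. In \S\ref{size} we show that $nP$ has large intersection with a hypersurface when multiplicities are counted. In \S\ref{mult} we bound these multiplicities at all places simultaneously, for $n$ outside a set of small density. In \S\ref{codim} we show that supports along subsets of codimension two are small. The theorems are then deduced in \S\S\ref{pfquant}--\ref{recurrences}.

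\section{Background}\label{background}

In \S\S\ref{background}--\ref{codim}, the semiabelian variety $G$ has dimension $g\geq1$, its maximal torus is split, and $P\in\cG(\OO_S)$ is dense. Thus we have an exact sequence
\[
0\to T=\Gm^d\to G\xrightarrow{\pi}A\to0
\]
with $A$ an abelian variety, and we assume that it extends over $\OO_S$.

\subsection{Semiabelian varieties and heights}\label{bgsemi}

We have $\pi_*\OO_G=\bigoplus_{\chi\in\ZZ^d}M_\chi$, where $M_\chi\in\Pic^0(A)$ is the sheaf of functions transforming under $T$ by the character $\chi$. Since $G$ is a Zariski locally trivial $T$-torsor over the smooth variety $A$, the map $\pi^*\colon\Pic(A)\to\Pic(G)$ is surjective.

Multiplication by $m\geq1$ is finite and flat on $\cG$, of degree $m^{d+2\dim A}$. Multiplication by $q$ factors as $V_q\circ\Fr_q$, where the relative Frobenius $\Fr_q\colon\cG\to\cG^{(q)}$ is a homeomorphism of degree $q^g$ and $V_q$ is the Verschiebung.

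Let $\Gbar$ be the $(\mathbb P^1)^d$-bundle over $A$ associated with $G$, and let $B=\Gbar\setminus G$ be its boundary divisor. Translations and the maps $[m]$ extend to $\Gbar$. Translations preserve $B$, and $[m]^*B=mB$. Fix a symmetric very ample line bundle $L_0$ on $A$ for which $H:=B+\pi^*L_0$ is very ample, and put
\[
H_m:=[m]^*H=mB+m^2\pi^*L_0=mH+(m^2-m)\pi^*L_0.
\]
Then $H_m$ is very ample, and $H_{m'}-H_m$ is nef for $m'\geq m$. By Riemann--Roch on $A$,
\begin{equation}\label{sections}
h^0(\Gbar,H_m)=\sum_{\chi\in[-m,m]^d}h^0(A,L_0^{\otimes m^2}\otimes M_\chi)\geq m^{d+2\dim A}=\deg[m].
\end{equation}

We write $\hgt_M$ for a Weil height attached to a line bundle $M$, each place being weighted by its degree. Since $B$ is invariant under translation by $P$, we have $\hgt_B(x+P)=\hgt_B(x)+O(1)$. Together with the quadratic growth of heights on $A$, this gives a constant $C_0$ with
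\begin{equation}\label{growth}
\hgt_H(nP)\leq C_0n^\kappa\qquad(n\geq1).
\end{equation}
If a global section $\theta$ of a line bundle $M$ on $\Gbar$ vanishes on a closed subset $Z\subseteq G$, then the decomposition of $\hgt_M$ into local heights for $\operatorname{div}\theta$ gives
\begin{equation}\label{liouville}
\deg\Supp(y,Z)\leq\hgt_M(y)+O(1)\qquad\text{for all }y\in\cG(\OO_S)\text{ with }\theta(y)\neq0.
\end{equation}

\subsection{Densities}\label{bgdensity}

\begin{definition}
A sequence $(b_n)_{n\geq1}$ in $\RR\cup\{+\infty\}$ is \textbf{tight} if the upper density of $\{n: b_n\geq M\}$ tends to $0$ as $M\to+\infty$.
\end{definition}

Finite sums of tight sequences are tight. Give $\Zhat$ its Haar probability measure. The positive integers in a closed subset of $\Zhat$ have upper density at most the measure of that subset. Hence $(b(n))$ is tight whenever $b\colon\Zhat\to\RR\cup\{+\infty\}$ is continuous and finite almost everywhere.

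Let $v$ be any place of $K$. Compact subgroups of $G(K_v)$ are profinite. So if $u$ lies in such a subgroup, then $au$ is defined for $a\in\Zhat$ and is continuous in $a$.

\begin{lemma}\label{null}
Let $x,u\in G(K_v)$ with $u$ in a compact subgroup, and let $Z\subseteq G_{K_v}$ be Zariski closed. If $\{a\in\Zhat: x+au\in Z\}$ has positive measure, then $Z$ contains $z+\ZZ ju$ for some $z\in G(K_v)$ and $j\geq1$.
\end{lemma}

\begin{proof}
For a closed subset $Z'$, let $\mu(Z')$ be the measure of $\{a: x+au\in Z'\}$. It is unchanged when $Z'$ is translated by $u$. Choose $Z'\subseteq Z$ minimal with $\mu(Z')>0$. The translates $Z'+ju$ with $j\in\ZZ$ cannot all have pairwise intersections of measure $0$. So $\mu(Z'\cap(Z'+ju))>0$ for some $j\geq1$. Both $Z'$ and $Z'+ju$ are minimal, and therefore they are equal. Take for $z$ any $K_v$-point of $Z'$.
\end{proof}

\begin{lemma}\label{generic}
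Let $Z\subsetneq G$ be closed and let $v\notin S$. Then the set of $a\in\Zhat$ for which $aP\in\cG(\OO_v)$ lies in $Z$ has measure $0$. In particular, $nP\notin Z$ for almost all $n$.
\end{lemma}

\begin{proof}
The group $\cG(\OO_v)$ is compact. Since $G$ is connected, $jP$ is dense for every $j\geq1$. Now apply Lemma \ref{null}.
\end{proof}

\subsection{Periodic points}\label{bgperiodic}

We need the following consequence of Hrushovski's twisted Lang--Weil estimate \cite{Hru04}; see \cite[\S5]{Fak}, and \cite{Var} for a geometric proof.

\begin{theorem}[Hrushovski]\label{hrushovski}
The periodic points of a dominant self-morphism of an integral variety over $k$ are Zariski dense.
\end{theorem}

The next lemma is proved by the lifting argument of Fakhruddin \cite[\S5]{Fak}. Pink and Roessler \cite{PR} describe invariant subvarieties much more precisely.

\begin{lemma}\label{periodic}
Let $\Omega$ be an algebraically closed extension of $K$. Let $\psi$ be an $s\times s$ integer matrix none of whose eigenvalues is zero or a root of unity. Then every non-empty closed subset $X\subseteq G^s_\Omega$ with $\psi(X)\subseteq X$ contains a torsion point.
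\end{lemma}

\begin{proof}
The morphism $\psi$ is finite, so the sets $\psi^j(X)$ form a decreasing chain of closed subsets. The chain stabilizes, and $\psi$ permutes the irreducible components of its limit. Replacing $\psi$ by a power, we may assume that $X$ is irreducible and that $\psi(X)=X$.

Choose a finitely generated $k$-subalgebra of $\Omega$ which contains $\OO_S$ and over whose fraction field the variety $X$ is defined. Let $\mathcal B$ be its spectrum and let $\mathcal X$ be the closure of $X$ in $\cG^s_{\mathcal B}$. This is an integral variety over $k$, and $\psi$ restricts to a dominant self-morphism of it. On a dense open subset, $\mathcal X\to\mathcal B$ is smooth of relative dimension $e=\dim X$. By Theorem \ref{hrushovski}, this subset contains a point $y$ fixed by some $\psi^j$ with $j\geq1$.

Near $(y,y)$ the diagonal of $\mathcal X\times_{\mathcal B}\mathcal X$ is cut out by $e$ equations. So the fixed locus of $\psi^j$ on $\mathcal X$ has dimension at least $\dim\mathcal X-e=\dim\mathcal B$. This locus is killed by the non-zero integer $\det(\psi^j-1)$, and so it is finite over $\mathcal B$. It therefore dominates $\mathcal B$, and its generic fibre gives a torsion point of $X$.
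\end{proof}

\section{Intersections with a hypersurface}\label{size}

Let $Y\subseteq G$ be a geometrically irreducible hypersurface. By \S\ref{bgsemi}, it is the zero locus of a section $f$ of $\pi^*L$ for some line bundle $L$ on $A$. Decompose $f$ under $T$ as a finite sum
\[
f=\sum_{\chi\in\Xi}f_\chi,\qquad f_\chi\neq0.
\]
Each $f_\chi$ corresponds to a section $s_\chi$ of $L\otimes M_\chi$ on $A$. For $\lambda\in T$ and $x\in G$, we have $f_\chi(\lambda+x)=\chi(\lambda)f_\chi(x)$ in the fibre $L_{\pi(x)}$.

Enlarge $S$ so that these bundles and sections extend over $\OO_S$, and so that the zero locus of $f$ on $\cG$ is the closure of $Y$. For $v\notin S$ and $x\in\cG(\OO_S)$, the models define $\ord_vf(x)\geq0$ and $\ord_vf_\chi(x)=\ord_vs_\chi(\pi(x))\geq0$. We have $\ord_vf(x)>0$ exactly when $v\in\Supp(x,Y)$. For $v\in S$, we define $\ord_v$ on the fibres of $L$ and $L\otimes M_\chi$ by fixing continuous metrics over $A(K_v)$. Put
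\[
N(n):=\sum_{v\notin S}\ord_vf(nP)\deg v.
\]
This section is devoted to the following estimate, whose proof is completed in \S\ref{pfsize}.

\begin{proposition}\label{propsize}
Suppose that $G$ is a torus or that $G_{\Kbar}/\Stab(Y)^\circ$ is not a torus. Then there is a $c_0>0$ such that $N(n)\geq c_0n^\kappa$ for almost all $n$.
\end{proposition}

\subsection{The places in $S$}

We first show that there is usually little cancellation among the $f_\chi(nP)$.

\begin{lemma}\label{local}
Let $v\in S$.
\begin{enumerate}[(a)]
\item For each $\chi\in\Xi$, the sequence $\ord_vs_\chi(n\pi(P))$ is tight.
\item The sequence $\ord_vf(nP)-\min_{\chi\in\Xi}\ord_vf_\chi(nP)$, read as $+\infty$ when $f(nP)=0$, is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $A(K_v)$ is compact and $\pi(P)$ is dense in $A$. By Lemma \ref{null} applied to $A$, the continuous function $a\mapsto\ord_vs_\chi(a\pi(P))$ on $\Zhat$ is finite almost everywhere. This gives (a).

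For (b), let $\varpi$ be a uniformizer of $K_v$ and put $\Lambda:=(\varpi^{\ZZ})^d\subseteq T(K_v)$. Let $U$ be a compact open subgroup of $G(K_v)$ containing $T(\OO_v)$. Since $\pi$ is smooth, $\pi(U)$ is open in $A(K_v)$, and hence of finite index. Thus $U+T(K_v)=U+\Lambda$ has finite index in $G(K_v)$, and we may write
\[
eP=\lambda+u\qquad\text{with }e\geq1,\ \lambda\in\Lambda,\ u\in U.
\]
Write $\chi(\lambda)=\varpi^{\gamma_\chi}$. Let $\gamma$ be the least of the $\gamma_\chi$ with $\chi\in\Xi$, and let $f^*$ be the sum of those $f_\chi$ with $\gamma_\chi=\gamma$. The zero locus $Z$ of $f^*$ is a proper closed subset of $G_{K_v}$, and it is invariant under translation by $\lambda$. If $Z$ contained a set $z+\ZZ ju$ with $j\geq1$, it would contain the Zariski dense set $z+\ZZ jeP$. So it contains no such set.

Fix $0\leq r<e$ and put $x_m:=rP+mu$. By Lemma \ref{null}, the sequence $\ord_vf^*(x_m)$ is tight. The points $x_m$ lie in a compact set, so there is a constant $C$ with $\ord_vf_\chi(x_m)\geq-C$ for all $\chi$ and $m$. For $n=r+em$ with $m\geq1$, we have $f_\chi(nP)=\varpi^{m\gamma_\chi}f_\chi(x_m)$. Therefore
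\[
\min_\chi\ord_vf_\chi(nP)\geq m\gamma-C\qquad\text{and}\qquad\ord_v\bigl(\varpi^{-m\gamma}f(nP)-f^*(x_m)\bigr)\geq m-C.
\]
If $\ord_vf^*(x_m)\leq M$ and $m>M+C$, it follows that the $n$-th term of the sequence in (b) is at most $M+C$. This proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{propsize}}\label{pfsize}

By Lemma \ref{generic}, we need only consider those $n$ for which $f(nP)$ and all the $f_\chi(nP)$ are non-zero. These elements lie in a single one-dimensional $K$-vector space. For any $\chi\in\Xi$, the product formula for $f(nP)/f_\chi(nP)$ gives
\begin{equation}\label{twosums}
N(n)=\sum_{v\notin S}\ord_vf_\chi(nP)\deg v+\sum_{v\in S}\Bigl(\ord_vf_\chi(nP)-\min_{\chi'\in\Xi}\ord_vf_{\chi'}(nP)\Bigr)\deg v-b_n,
\end{equation}
where $(b_n)$ is tight by Lemma \ref{local}(b). Both sums are non-negative, and a tight sequence is at most $\sqrt n$ for almost all $n$. So it is enough to bound one of the two sums from below.

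Suppose first that some $s_\chi$ has a zero. Then $A\neq0$ and $\kappa=2$. By Lemma \ref{local}(a), the first sum in (\ref{twosums}) is $\hgt_{L\otimes M_\chi}(n\pi(P))$ minus a tight sequence. Over $\Kbar$, a non-zero effective divisor on $A$ is the pullback of an ample divisor on a non-zero quotient abelian variety. The image of $P$ in this quotient is dense, so it has infinite order. Its N\'eron--Tate height is positive because $K$ is a global field. Hence $\hgt_{L\otimes M_\chi}(n\pi(P))=cn^2+O(n)$ with $c>0$, as required.

Now suppose that no $s_\chi$ has a zero. Each $f_{\chi'}/f_\chi$ is then a unit on $G$, so by Rosenlicht's lemma it is a constant times a homomorphism $G\to\Gm$. The common kernel of these homomorphisms stabilizes $Y$. So $G_{\Kbar}/\Stab(Y)^\circ$ is a torus, and our hypothesis forces $G=T$ and $\kappa=1$. Since $Y$ is non-empty, $\Xi$ contains two distinct characters $\chi$ and $\chi'$. The $S$-unit $\alpha=\chi(P)/\chi'(P)$ is not a root of unity because $P$ is dense, so $\ord_v\alpha>0$ for some $v\in S$. The term at $v$ of the second sum in (\ref{twosums}) is then at least $n\ord_v\alpha-O(1)$. This proves Proposition \ref{propsize}.

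\section{Intersection multiplicities}\label{mult}

We keep $Y$ and $f$ as in \S\ref{size}. Enlarging $S$, we assume that $\OO_S$ is \'etale over $\FF_p[t]$ for some $t\in\OO_S$. Then
\begin{equation}\label{pbasis}
\OO_S=\bigoplus_{0\leq i<q}t^i\,\OO_S^{\,q}
\end{equation}
for every $q$, where $\OO_S^{\,q}$ is the subring of $q$-th powers. The following uniform bound will be established in \S\ref{pfmult}.

\begin{proposition}\label{propmult}
The sequence $\sup_{v\notin S}\ord_vf(nP)$ is tight.
\end{proposition}

\begin{remark}
One cannot ask for a single bound valid for almost all $n$: the roots of $t^n-1$ have multiplicity at least $q$ whenever $q$ divides $n$.
\end{remark}

\subsection{Strategy}

The main point is uniformity in $v$. Up to order $q$, a section $aP+qy$ is determined near a place by the reduction of $y$. Contact of order $q$ with $Y$ is therefore a closed condition on $\cG$ which depends only on $a$ modulo $q$. This use of $p$-power multiples comes from work on the Mordell--Lang conjecture \cite{BV,Ros}. If the condition can be met for every $q$, then by noetherianity it can be met at a single place, and a limit gives an exact point $aP+z$ of $Y$. The point $z$ satisfies a linear difference equation with respect to Frobenius. As in \cite{Hru01,PR}, we convert that equation into an invariant subvariety, which shows that $aP$ is confined to a proper closed subset.

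\subsection{The sets $X_{q,a}$}

Each $k$-point $c$ of $\Spec\OO_S$ is a place $v\notin S$ together with an embedding $\FF_v\to k$. Let $R_c$ be the completion of $\OO_v\otimes_{\FF_v}k$ and let $\mm$ be its maximal ideal; thus $R_c=k[[t-t(c)]]$. Write $\ord$ for its normalized valuation, which extends $\ord_v$. For $y\in\cG(R_c)$, let $\bar y$ be its reduction, a $k$-point of $\cG$ over $c$. Every $k$-point over $c$ is such a reduction, since $\cG$ is smooth.

\begin{lemma}\label{jets}
Fix $q$ and $a\in\ZZ$.
\begin{enumerate}[(a)]
\item For $y\in\cG(R_c)$, the class of $qy$ modulo $\mm^q$ depends only on $\bar y$.
\item There is a closed subset $X_{q,a}\subseteq\cG$ whose $k$-points over each $c$ are exactly the reductions of the points $x\in aP+q\,\cG(R_c)$ with $\ord f(x)\geq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of $\Fr_q(y)$ modulo $\mm^q$ depends only on $\bar y$, and $qy=V_q(\Fr_q(y))$. This gives (a).

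Cover $\cG$ by affine open sets $\mathcal U$, each of which is mapped by $y\mapsto aP+qy$ into an open set where $\pi^*L$ is trivial. This map factors through $\Fr_q$. So on $\mathcal U$ the function $f(aP+qy)$ is an $\OO_S$-linear combination of $q$-th powers. By (\ref{pbasis}), it has the form $\sum_{0\leq i<q}t^ig_i^q$ with $g_i\in\OO(\mathcal U)$. If $y\in\cG(R_c)$ and $\bar y\in\mathcal U$, then
\[
f(aP+qy)\equiv\sum_{0\leq i<q}t^ig_i(\bar y)^q\pmod{\mm^q}.
\]
The elements $1,t,\ldots,t^{q-1}$ form a $k$-basis of $R_c/\mm^q$. Hence $\ord f(aP+qy)\geq q$ if and only if all the $g_i$ vanish at $\bar y$. The points $\bar y$ obtained in this way are thus the $k$-points of a closed subset of $\cG$. Let $X_{q,a}$ be its image under the finite morphism $y\mapsto aP+qy$.
\end{proof}

The description in (b) shows that $X_{q,a}$ depends only on $a$ modulo $q$, and that $X_{pq,a}\subseteq X_{q,a}$. We may therefore define $X_{q,a}$ for $a\in\Zhat$. The description remains valid for such $a$, with $aP$ computed in $\cG(\OO_v)$.

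\subsection{A difference equation}

Fix $c$, lying over the place $v$. Let $\sigma$ be the continuous $\OO_v$-automorphism of $R_c$ which acts on $k$ by raising to the power $|\FF_v|$. It acts on the group $\cG(R_c)$ and fixes $\cG(\OO_v)$. Let $\Phi_v\in\ZZ[X]$ be the product of $X-|\FF_v|$ and the characteristic polynomial of Frobenius of the reduction of $A$ at $v$. Then $\Phi_v(\sigma)$ kills the $k$-points of $\cG$ over $c$. The polynomial $\Phi_v$ is monic, and by Weil's theorem all of its complex roots have absolute value greater than $1$.

\begin{lemma}\label{limit}
Let $a\in\Zhat$, and suppose that some $k$-point $\bar x$ over $c$ lies in $X_{q,a}$ for every $q$. Then there is a $z\in\cG(R_c)$ with $\Phi_v(\sigma)z=0$ and $f(aP+z)=0$.
\end{lemma}

\begin{proof}
Let $\Sigma_q\subseteq\cG(R_c/\mm^q)$ be the set of classes of those points $x=aP+qy$ which reduce to $\bar x$ and satisfy $\ord f(x)\geq q$. It is non-empty by hypothesis. There are finitely many possibilities for $\bar y$, so $\Sigma_q$ is finite by Lemma \ref{jets}(a). Reduction maps $\Sigma_{pq}$ to $\Sigma_q$. The inverse limit is therefore non-empty, and any element of it is a point $x\in\cG(R_c)$ with $f(x)=0$.

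Put $z:=x-aP$. For each $q$ there is a $y\in\cG(R_c)$ with $z\equiv qy\pmod{\mm^q}$. The point $\Phi_v(\sigma)y$ reduces to $0$, so Lemma \ref{jets}(a) gives
\[
\Phi_v(\sigma)z\equiv q\,\Phi_v(\sigma)y\equiv0\pmod{\mm^q}.
\]
As $q$ is arbitrary, $\Phi_v(\sigma)z=0$.
\end{proof}

\begin{lemma}\label{rigid}
For each $v\notin S$ there is a closed subset $Z_v\subsetneq G$ with the following property. If $c$ lies over $v$, and if $x\in\cG(\OO_v)$ and $z\in\cG(R_c)$ satisfy $\Phi_v(\sigma)z=0$ and $f(x+z)=0$, then $x\in Z_v(K_v)$.
\end{lemma}

\begin{proof}
Write $\Phi_v=X^s+\sum_{i<s}e_iX^i$ and define an endomorphism of $G^s$ by
\[
\psi(z_0,\ldots,z_{s-1}):=\Bigl(z_1,\ldots,z_{s-1},-\sum_{i<s}e_iz_i\Bigr).
\]
It is given by an integer matrix with characteristic polynomial $\Phi_v$. Let $\operatorname{pr}_0\colon G^s\to G$ be the first projection, and consider the closed subset
\[
I:=\{(x,\mathbf z)\in G\times G^s:\ x+\operatorname{pr}_0(\psi^j\mathbf z)\in Y\text{ for all }j\geq0\}.
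\]
Let $Z_v$ be the closure of the image of $I$ in the first factor $G$.

Take $x$ and $z$ as in the statement and put $\mathbf z:=(z,\sigma z,\ldots,\sigma^{s-1}z)$. Then $\psi^j\mathbf z=\sigma^j\mathbf z$. So $x+\operatorname{pr}_0(\psi^j\mathbf z)=\sigma^j(x+z)$, which lies in $Y$ because $Y$ is defined over $K$. Thus $(x,\mathbf z)\in I$ and $x\in Z_v$.

It remains to see that $Z_v\neq G$. Let $\Omega\supseteq\Kbar$ be an algebraic closure of $K(G)$ and let $\xi\in G(\Omega)$ be the generic point. If $Z_v=G$, then the fibre of $I$ over $\xi$ is a non-empty closed subset of $G^s_\Omega$ which $\psi$ maps into itself. By Lemma \ref{periodic}, it contains a torsion point. So $\xi+z_0\in Y$ for some torsion point $z_0$, which necessarily lies in $G(\Kbar)$. This is impossible, since $\xi$ lies in no proper closed subset of $G_{\Kbar}$.
\end{proof}

\subsection{Proof of Proposition \ref{propmult}}\label{pfmult}

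Let $\mathcal E_q$ be the set of $a\in\Zhat$ for which $X_{q,a}$ is non-empty. It is a union of residue classes modulo $q$, and $\mathcal E_{pq}\subseteq\mathcal E_q$. If $\ord_vf(nP)\geq q$ for some $v\notin S$, then $n\in\mathcal E_q$. It is therefore enough to show that the measure of $\mathcal E_q$ tends to $0$, or equivalently that $\bigcap_q\mathcal E_q$ has measure $0$.

Let $a$ lie in this intersection. The sets $X_{q,a}$ form a decreasing chain of non-empty closed subsets of $\cG$, which is of finite type over $\FF_p$. The chain stabilizes, so its members have a common $k$-point, lying over some place $v\notin S$. By Lemmas \ref{limit} and \ref{rigid}, the point $aP\in\cG(\OO_v)$ lies in $Z_v$. For each $v$, the set of $a$ with this property has measure $0$ by Lemma \ref{generic}. There are only countably many places, so Proposition \ref{propmult} follows.

\section{Subsets of codimension two}\label{codim}

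We now turn to the upper bound, which is proved in \S\ref{pfcodim}.

\begin{proposition}\label{propcodim}
Let $W\subseteq G$ be a closed subset of codimension at least two, and let $\varepsilon>0$. Then $\deg\Supp(nP,W)\leq\varepsilon n^\kappa$ for almost all $n$.
\end{proposition}

The reason is that the scheme $[q]^{-1}(W)$ is far from reduced, whereas a support depends only on the underlying set.

\subsection{Two lemmas on degrees}

\begin{lemma}\label{inseparable}
Let $W\subseteq G$ be an integral closed subscheme of dimension $e\leq g-2$, and let $W'$ be its reduced preimage under $[q]$. Then $W'$ has pure dimension $e$, and the degree of $W'\to W$ is at most $\deg[q]/q$.
\end{lemma}

\begin{proof}
The first assertion holds because $[q]$ is finite and flat. Let $W_j$ be the reduced irreducible components of $V_q^{-1}(W)$. Since $V_q$ is finite and flat,
\[
\sum_j[K(W_j):K(W)]\leq\deg V_q=\deg[q]/q^g.
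\]
The components of $W'$ are the reduced preimages $W'_j$ of the $W_j$ under the homeomorphism $\Fr_q$. The subfield $K(W_j)$ of $K(W'_j)$ contains all $q$-th powers. The field $K(W'_j)$ is finitely generated of transcendence degree $e+1$ over $\FF_p$, so it has degree $q^{e+1}$ over its subfield of $q$-th powers. Hence $[K(W'_j):K(W_j)]\leq q^{e+1}\leq q^{g-1}$, and the lemma follows.
\end{proof}

The scheme $W'$ need not be geometrically reduced. We therefore include a proof of the following familiar bound that is valid over imperfect fields.

\begin{lemma}\label{hilbert}
Let $X$ be a reduced projective scheme of pure dimension $e$ over a field, and let $M$ be a very ample line bundle on $X$. Then $h^0(X,M)\leq(e+1)(M^e\cdot X)$.
\end{lemma}

\begin{proof}
For $e=0$ the two sides are equal. Let $e\geq1$. For each component $X_i$, the ring $H^0(X_i,\OO)$ is a field whose degree divides $M^e\cdot X_i$. Hence $h^0(X,\OO)\leq M^e\cdot X$.

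Extend scalars to the function field of the linear system $|M|$, and let $X'$ be the generic hyperplane section. It is the generic fibre over $|M|$ of the incidence scheme. The latter is a projective bundle over $X$, so $X'$ is reduced. It has pure dimension $e-1$ and the same degree as $X$. The exact sequence $0\to\OO\to M\to M|_{X'}\to0$ now gives the result by induction on $e$.
\end{proof}

\subsection{Proof of Proposition \ref{propcodim}}\label{pfcodim}

Treating the components of $W$ separately, we may assume that $W$ is integral of dimension $e\leq g-2$. Let $\delta$ be the $H$-degree of its closure in $\Gbar$. Every translate of $W$ has the same degree, because the connected group $G$ acts trivially on numerical classes.

With $C_0$ as in (\ref{growth}), choose a power $\ell$ of $p$ with $\ell>2C_0/\varepsilon$. Then choose a power $m$ of $p$ so large that $q:=\ell m$ satisfies $q>g\,\delta\deg[\ell]$.

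Fix $0\leq a<q$. Let $W'_a$ be the reduced preimage of $W-aP$ under $[q]$, and let $X_a$ be its closure in $\Gbar$. Since $H_m$ and $H_q-H_m$ are nef, the projection formula and Lemma \ref{inseparable} give
\[
H_m^e\cdot X_a\leq H_q^e\cdot X_a\leq\frac{\delta\deg[q]}{q}=\frac{\delta\deg[\ell]}{q}\deg[m].
\]
By Lemma \ref{hilbert}, our choice of $q$ and (\ref{sections}), we obtain
\[
h^0(X_a,H_m)<\deg[m]\leq h^0(\Gbar,H_m).
\]
So some non-zero global section $\theta_a$ of $H_m$ vanishes on $W'_a$.

Now let $n=a+qb$ with $b\geq1$. By Lemma \ref{generic}, we have $\theta_a(bP)\neq0$ for almost all $b$. The sets $\Supp(nP,W)$ and $\Supp(bP,W'_a)$ agree outside a finite set of places independent of $b$. So for almost all $b$, the estimates (\ref{liouville}) and (\ref{growth}) give
\[
\deg\Supp(nP,W)\leq\hgt_{H_m}(bP)+O(1)=\hgt_H(mbP)+O(1)\leq C_0(n/\ell)^\kappa+O(1),
\]
with implied constants independent of $b$. The right side is at most $\varepsilon n^\kappa$ once $n$ is large. There are finitely many values of $a$, so this proves Proposition \ref{propcodim}.

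\section{Proof of Theorem \ref{quant}}\label{pfquant}

Enlarging $S$ can only shrink the set that we want to bound from below. We may also replace $K$ by a finite extension $K'$: supports are replaced by their preimages, and $\sum_{w|v}\deg w\leq[K':K]\deg v$. So we may assume that the maximal torus of $G$ is split, that $Y$ is defined over $K$, and that $S$ is as large as required in \S\S\ref{size} and \ref{mult}.

The set $W:=Y\cap E$ has codimension at least two. After a further enlargement of $S$, the closures of $Y$ and $E$ in $\cG$ meet exactly in the closure of $W$. Then
\begin{equation}\label{contain}
\Supp(nP,Y)\setminus\Supp(nP,W)\subseteq\Supp(nP,D)\setminus\Supp(nP,E).
\end{equation}

By Proposition \ref{propmult}, there is an $M\geq1$ such that, for $n$ outside a set of upper density at most $\eta$, we have $\ord_vf(nP)\leq M$ for every $v\notin S$. For these $n$ we have $\deg\Supp(nP,Y)\geq N(n)/M$. After discarding a further set of density $0$, Propositions \ref{propsize} and \ref{propcodim} give
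\[
\deg\Supp(nP,Y)\geq\frac{c_0}{M}\,n^\kappa\qquad\text{and}\qquad\deg\Supp(nP,W)\leq\frac{c_0}{2M}\,n^\kappa.
\]
By (\ref{contain}), Theorem \ref{quant} holds with $c=c_0/(2M)$.

\section{Proof of Theorem \ref{main}}\label{pfmain}

In case (i), we may interchange the two triples so that (ii) holds. We therefore assume (ii) for now.

The Zariski closure of $\ZZ(P_1,P_2)$ in $G_1\times G_2$ is a smooth subgroup, since its rational points are dense. Let $G$ be its identity component and let $h$ be its number of components. Then $G$ is a semiabelian variety over $K$, the point $P:=h(P_1,P_2)$ is dense in $G$, and the projections $\rho_i\colon G\to G_i$ are surjective, hence flat. Choose $0\leq r<h$ for which
\[
\mathcal M:=\{m\geq1:\ r+hm\in\mathcal N\}
\]
has positive upper density. If $\mathcal N$ has density $1$, choose $r=0$. The sets $D'_i:=\rho_i^{-1}(D_i-rP_i)$ are hypersurfaces in $G$. After enlarging $S$, we have
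\[
\Supp(mP,D'_i)=\Supp((r+hm)P_i,D_i)
\]
for all $m$. Hence $\Supp(mP,D'_1)\subseteq\Supp(mP,D'_2)$ for all $m\in\mathcal M$.

\begin{lemma}\label{stabilizer}
If $Y$ is a geometric irreducible component of $D'_i$, then $\Stab(Y)^\circ$ is the reduced identity component of $(\ker\rho_i)_{\Kbar}$.
\end{lemma}

\begin{proof}
The latter group is connected and preserves $D'_i$, so it preserves $Y$. Conversely, since $\rho_i$ is flat, the closure of $\rho_i(Y)$ is a geometric component of $D_i-rP_i$. This component is stabilized by the connected group $\rho_i(\Stab(Y)^\circ)$ and has finite stabilizer. So that group is trivial.
\end{proof}

Let $Y$ be a geometric component of $D'_1$. If $G_1$ is a torus, then so are $G_2$ and $G$. If $G_1$ is not a torus, then neither is $G_{\Kbar}/\Stab(Y)^\circ$, which surjects onto $(G_1)_{\Kbar}$ by Lemma \ref{stabilizer}. So if $Y$ were not contained in $D'_2$, Theorem \ref{quant} would apply. Taking $\eta$ smaller than the upper density of $\mathcal M$, we would find an $m\in\mathcal M$ with $\Supp(mP,D'_1)\not\subseteq\Supp(mP,D'_2)$, a contradiction. Therefore $D'_1\subseteq D'_2$.

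In particular, $Y$ is a component of both $D'_1$ and $D'_2$. By Lemma \ref{stabilizer}, the kernels of $\rho_1$ and $\rho_2$ have the same reduced identity component over $\Kbar$. These kernels meet trivially, as $G\subseteq G_1\times G_2$. So both are finite, and $\rho_1$ and $\rho_2$ are isogenies. This proves (\ref{conclusion}). It also shows that $G_1$ is a torus if and only if $G_2$ is. In case (i) we may therefore repeat the argument with the indices exchanged, and we get $D'_1=D'_2$. This conclusion is symmetric, so the initial interchange does no harm.

Finally, suppose that $D_2$ is geometrically irreducible with trivial stabilizer. The hypersurface $\rho_2(D'_1)$ is contained in $D_2-rP_2$, so the two are equal. The $\Kbar$-points of $\ker\rho_1$ stabilize $D'_1$. Their images under $\rho_2$ thus stabilize $D_2$, and are trivial. So the finite group scheme $\rho_2(\ker\rho_1)$ is infinitesimal, and it is killed by $\Fr_q$ for some $q$. It follows that $\Fr_q\circ\rho_2=\varphi\circ\rho_1$ for an isogeny $\varphi\colon G_1\to G_2^{(q)}$. Applying this identity to $P$ and to $D'_1$ completes the proof of Theorem \ref{main}.

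\section{Linear recurrences}\label{recurrences}

It remains to translate Theorem \ref{quant} into the language of power sums.

\begin{proof}[Proof of Theorem \ref{rec}]
Let $\gamma_1,\ldots,\gamma_d$ be a basis of the group generated by the roots of $u$ and $w$, and put $P:=(\gamma_1,\ldots,\gamma_d)\in\Gm^d(K)$. Distinct monomials take distinct values at $P$, so $P$ is dense by the non-vanishing of Vandermonde determinants. There are non-zero Laurent polynomials $F_u,F_w\in K[X_1^{\pm1},\ldots,X_d^{\pm1}]$ with
\[
u(n)=F_u(\gamma_1^n,\ldots,\gamma_d^n)\qquad\text{and}\qquad w(n)=F_w(\gamma_1^n,\ldots,\gamma_d^n).
\]
It suffices to show that $F_u$ divides a power of $F_w$. This is clear if $F_u$ is a unit. Otherwise its zero locus $D$ is a hypersurface in $\Gm^d$. Let $E$ be the zero locus of $F_w$. For $S$ large enough, $\Supp(nP,D)$ and $\Supp(nP,E)$ are the sets of zeros outside $S$ of $u(n)$ and $w(n)$, respectively. The first is contained in the second for a set of $n$ of positive upper density. So Theorem \ref{quant} gives $D\subseteq E$, and the Nullstellensatz finishes the proof.
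\end{proof}

\end{document}
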